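# Positivity in the Littlewood–Richardson rule for Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known formulas for the structure constants of Macdonald polynomials involve signs, although in type A these constants are conjectured to be nonnegative for $0\le q,t<1$. For every reduced root system and all such parameters, we prove that each nonzero tensor product multiplicity deforms to a positive structure constant of the same order of magnitude, provided that one of the three weights is far enough from the walls. The required distance does not depend on the other two weights. In type A we also prove eventual positivity along every ray of Littlewood–Richardson triples.

## 1. Introduction

The polynomials $P_\lambda(q,t)$ that Macdonald [M2] attached to a root system reduce to the Weyl characters when $q=t$. Their structure constants, defined by
$$P_\lambda P_\mu=\sum_\nu f_{\lambda\mu}^\nu(q,t)\,P_\nu ,$$
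therefore deform the multiplicities $c_{\lambda\mu}^\nu$ of $V_\nu$ in $V_\lambda\otimes V_\mu$.

The classical rules for $c^\nu_{\lambda\mu}$ count tableaux, paths or lattice points. At $q=0$, Schwer [Sc] and Ram [R] found rules whose terms are nonnegative for $0\le t<1$. Yip [Y] extended them to all $q$ and $t$ by means of alcove walks. Some of these walks carry negative weights, so the rule does not reveal the sign of $f^\nu_{\lambda\mu}$.

In type A it is conjectured that $f^\nu_{\lambda\mu}(q,t)\ge0$ for all $0<q,t<1$; see Gorin and Marcus [GM, Conjecture 2.1] and Matveev [Ma, §1.2]. The Jack limit of this statement would follow from a conjecture of Stanley [St, Conjecture 8.3]. Nonnegativity is known for special parameters, such as $q=t$, $q=0$ and $t=0$. It is also known for special shapes, where the coefficient is a product, as in the Pieri rule and in [N, MW].

In this paper we prove a positivity theorem that covers all parameter values and all root systems. Call a dominant weight $\lambda$ *$C$-regular* if $\langle\lambda,\alpha^\vee\rangle\ge C$ for every simple root $\alpha$.

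**Theorem 4.3.** *Fix a connected reductive group $G$ and a compact set $\Omega\subset[0,1)^2$. There is a constant $C$ such that*
$$C^{-1}c_{\lambda\mu}^\nu\le f_{\lambda\mu}^\nu(q,t)\le C\,c_{\lambda\mu}^\nu$$
*whenever $(q,t)\in\Omega$, $c^\nu_{\lambda\mu}\neq0$, and at least one of $\lambda,\mu,\nu$ is $C$-regular.*

The $C$-regular weights have density one. The other two weights may be singular or much larger than the regular one, and the triple may lie on the boundary of the tensor cone. For fixed $\mu$ and $\lambda$ large *relative to $\mu$*, positivity follows from the asymptotics of Ruijsenaars [Ru] and van Diejen [vD]. The content of the theorem is its uniformity. It rests on a subtraction-free formula for the limit points of $f^\nu_{\lambda\mu}/c^\nu_{\lambda\mu}$ (Theorem 4.2).

In type A we can also treat triples with no regular weight.

**Theorem 4.5.** *Let $G=GL_N$, $0\le q,t<1$ and $c^\nu_{\lambda\mu}\ne0$. Then $f^{n\nu}_{n\lambda,n\mu}(q,t)/c^{n\nu}_{n\lambda,n\mu}$ converges to a positive number as $n\to\infty$.*

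Moreover, if $f$ and $c$ always have the same sign for $GL_{N-1}$, then for $GL_N$ at most finitely many triples, up to determinant twists, can have $c\neq0$ and $f\le0$ (Theorem 4.6).

These results do not settle the full conjecture. We prove nothing about triples with $c^\nu_{\lambda\mu}=0$, where $f^\nu_{\lambda\mu}$ is expected to vanish in type A. The constant $C$ is not effective, and we do not control it as $q\to1$, so the Jack limit is not covered. All root lengths carry the same $q$ and $t$.

Section 2 computes classical multiplicities near a face of the tensor cone, using a Luna slice. It is modelled on the stability theorems of Paradan [P] and Sam and Snowden [SS], but allows the multiplicities to grow along the face. Section 3 expands Macdonald polynomials in Weyl characters, with uniform estimates. Section 4 combines the two: after a cancellation, only the Macdonald theory of the stabilizer and its slice remains, and a regular weight forces this stabilizer to be abelian. Section 5 gives examples.

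## 2. Weights, cones and multiplicities

### 2.1. Root systems and characters

Let $G$ be a connected complex reductive group with maximal torus $T$, Weyl group $W$, roots $R\supset R_+$ and root lattice $Q$. Let $P$ be the character lattice of $T$, with a $W$-invariant Euclidean norm, and let $P_+$ be the set of dominant weights. Write $\eta\le\lambda$ if $\lambda-\eta$ is a sum of positive roots. For $\lambda\in P_+$, let $V_\lambda$ be the irreducible module, $\chi_\lambda$ its character, and $\lambda^*$ the highest weight of its dual. The label $L$ marks the corresponding objects for a standard Levi subgroup $L$. For a reductive group $H$, let $H_c$ be a maximal compact subgroup with its Haar probability measure.

For $\sigma=(\sigma^1,\sigma^2,\sigma^3)\in P_+^3$ put
$$c(\sigma)=\dim(V_{\sigma^1}\otimes V_{\sigma^2}\otimes V_{\sigma^3})^G,$$
and put $c(\sigma)=0$ for the other $\sigma\in P^3$. Thus $c^\nu_{\lambda\mu}=c(\lambda,\mu,\nu^*)$.

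### 2.2. The tensor cone

By [BZ, Theorem 2.2], there are a rational polyhedral cone $\mathcal K\subset\mathbb R^s$ and a linear map $\pi:\mathbb Z^s\to P^3$ such that the fibres $\Pi_\sigma=\mathcal K\cap\pi^{-1}(\sigma)$ are bounded and
$$c(\sigma)=|\Pi_\sigma\cap\mathbb Z^s|.$$
Hence $\Sigma=\{\sigma\mid c(\sigma)\ne0\}$ is a finitely generated monoid. It spans the *tensor cone* $\pi(\mathcal K)$.

The next lemma is the proximity argument of [CGST].

**Lemma 2.1.** *There is a constant $C$ such that $c(\sigma+\gamma)\le C(1+|\gamma|)^s\,c(\sigma)$ for all $\sigma\in\Sigma$ and $\gamma\in P^3$.*

*Proof.* Write $\mathcal K=\{\ell_j\ge0\}$ with rational linear forms $\ell_j$, and fix a basis of $P^3$. Cover $\mathbb R^s$ by finitely many rational polyhedral cones, on each of which every $\ell_j$ and every coordinate of $\pi$ is either nonnegative or nonpositive. Fix finitely many generators for the monoid of lattice points of each cone.

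Take lattice points $y\in\Pi_\sigma$ and $y'\in\Pi_{\sigma+\gamma}$, and write $y'-y=\sum h_i$ in the generators of one cone. There is no cancellation in $\gamma=\sum\pi h_i$, so only $O(|\gamma|)$ of the $h_i$ have $\pi h_i\ne0$. Let $y''$ be the sum of $y$ and the remaining $h_i$. Each $\ell_j(y'')$ lies between $\ell_j(y)$ and $\ell_j(y')$, so $y''\in\Pi_\sigma$. Thus every lattice point of $\Pi_{\sigma+\gamma}$ is within distance $O(|\gamma|)$ of a lattice point of $\Pi_\sigma$. ∎

For a face $\mathcal F$ of the tensor cone, let $\Gamma$ be the group generated by $\Sigma\cap\mathcal F$.

**Definition 2.2.** A sequence $\tau_n\in\Sigma\cap\mathcal F$ is *deep in $\mathcal F$* if $\tau_n-k_n\tau_*\in\mathcal F$ for some $k_n\to\infty$, where $\tau_*$ is a point of the relative interior of $\mathcal F$. The condition does not depend on $\tau_*$.

**Lemma 2.3.**

(a) *Every sequence in $\Sigma$ has a subsequence of the form $\sigma_0+\tau_n$, where $\sigma_0\in\Sigma$ and $\tau_n$ is deep in some face.*

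(b) *If $\tau_n$ is deep in $\mathcal F$ and $\gamma\in\Gamma$, then $c(\tau_n+\gamma)/c(\tau_n)\to1$.*

*Proof.* (a) Write the terms as nonnegative integer combinations of fixed generators of $\Sigma$. Pass to a subsequence on which each coefficient is constant or tends to infinity. Let $\sigma_0$ and $\tau_n$ be the two corresponding partial sums. Let $\tau_*$ be the sum of the generators of the second kind, and take the face containing $\tau_*$ in its relative interior.

(b) Let $H$ be the span of $\mathcal K'=\mathcal K\cap\pi^{-1}(\mathcal F)$. Choose $z\in H\cap\mathbb Z^s$ with $\pi z=\gamma$, and choose $y$ in the relative interior of $\mathcal K'$. Taking $\tau_*=\pi y$, we find $y_n\in\Pi_{\tau_n}$ with $y_n-k_ny\in\mathcal K'$. So $\mathcal K'$ contains a ball of $H$ with centre $y_n$ and radius $r_n\to\infty$.

Fix $0<\varepsilon<1$ and let $\Pi_n'=\varepsilon y_n+(1-\varepsilon)\Pi_{\tau_n}$. By convexity, $\mathcal K'$ contains the ball of radius $\varepsilon r_n$ about each point of $\Pi'_n$. Hence $\Pi_n'+z\subset\Pi_{\tau_n+\gamma}$ for large $n$.

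The lattice points of $H\cap\pi^{-1}(\tau_n)$ form a translate of a fixed full lattice. In this affine space $\Pi_n'$ and $\Pi_{\tau_n}$ contain balls whose radii tend to infinity, so their lattice point counts are asymptotic to their normalized volumes. Therefore $\liminf c(\tau_n+\gamma)/c(\tau_n)\ge(1-\varepsilon)^s$, and this lower limit is at least $1$. Now $\tau_n+\gamma$ is also deep in $\mathcal F$ for large $n$, and the same argument applied to $-\gamma$ gives the opposite inequality. ∎

### 2.3. Multiplicities near a face

Fix a face $\mathcal F$. For $i=1,2,3$, let $L_i$ be the standard Levi subgroup whose simple coroots are those orthogonal to $\tau^i$ for all $\tau\in\mathcal F$. If $\tau_n$ is deep in $\mathcal F$, then $\tau_n^i$ is a character of $L_i$, and its pairing with every other simple coroot tends to infinity.

Let $Q_i$ be the parabolic subgroup with Levi factor $L_i$ that contains the negative Borel subgroup. Put
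$$X=G/Q_1\times G/Q_2\times G/Q_3 .$$
Call $\eta\in P^3$ *admissible* if each $\eta^i$ is dominant for $L_i$. For such $\eta$, let $\mathcal V_\eta$ be the external tensor product of the bundles $G\times^{Q_i}V^{L_i}_{\eta^i}$. The Borel–Weil theorem gives $\dim H^0(X,\mathcal V_\eta)^G=c(\eta)$. For $\tau\in\Gamma$, the bundle $\mathcal V_\tau$ has rank one and $\mathcal V_\eta\otimes\mathcal V_\tau=\mathcal V_{\eta+\tau}$.

**Proposition 2.4.** *There are a point $x\in X$ with reductive stabilizer $S\subset G$, an $S$-module $E$ with $\mathbb C[E]^S=\mathbb C$, and an integer $d\ge0$, such that*
$$T_xX\cong\mathfrak g/\mathfrak s\oplus E\oplus\mathbb C^d\tag{2.1}$$
*and the following holds. For every sequence $\tau_n$ deep in $\mathcal F$ and every admissible $\eta$,*
$$\lim_{n\to\infty}\frac{c(\eta+\tau_n)}{c(\tau_n)}=r(\eta):=\dim\big(\mathcal V_{\eta,x}\otimes\mathbb C[E]\big)^S<\infty .$$
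*If $\eta\in\Sigma$, then $r(\eta)\ge1$.*

*Proof.* Put
$$A=\bigoplus_{\tau\in\Gamma}H^0(X,\mathcal V_\tau)^G,\qquad M=\bigoplus_{\tau\in\Gamma}H^0(X,\mathcal V_{\eta+\tau})^G .$$
With the Cartan product, $\bigoplus_\sigma(V_{\sigma^1}\otimes V_{\sigma^2}\otimes V_{\sigma^3})^G$ is a finitely generated $P^3$-graded domain. The spaces $A$ and $M$ are two of its isotypic components for the diagonalizable group $\operatorname{Hom}(P^3/\Gamma,\mathbb C^*)$, and $A$ is the ring of invariants. So $M$ is a finitely generated torsion-free module over the domain $A$. Let $r$ be its rank. If $\eta\in\Sigma$, then $M\ne0$ and $r\ge1$.

Choose $r$ independent homogeneous elements of $M$, of degrees $\gamma_j\in\Gamma$. They span a free submodule, which contains $aM$ for some nonzero homogeneous $a\in A$. Hence
$$\sum_{j=1}^r c(\tau_n-\gamma_j)\le c(\eta+\tau_n)\le\sum_{j=1}^r c(\tau_n+\deg a-\gamma_j).$$
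By Lemma 2.3(b), the limit in the statement exists and equals $r$.

To compute $r$, let $h\in A$ be a product of nonzero homogeneous elements whose degrees generate $\Sigma\cap\mathcal F$. It is a section of an ample line bundle, so $U=\{h\ne0\}\subset X$ is a smooth irreducible affine $G$-variety. The ring $A[h^{-1}]$ has a unit in each degree of $\Gamma$. The degree zero parts of $A[h^{-1}]$ and $M[h^{-1}]$ are $\mathbb C[U]^G$ and $H^0(U,\mathcal V_\eta)^G$. So $r$ is the generic rank of $H^0(U,\mathcal V_\eta)^G$ on $Y=U/\!/G$.

Luna's slice theorem [L] gives a dense open subset of $Y$, the principal stratum, with the following property. If $x$ lies in the closed orbit over one of its points, then the stabilizer $S$ is reductive, (2.1) holds with $\mathbb C[E]^S=\mathbb C$ and $d=\dim Y$, and the scheme-theoretic fibre of $U\to Y$ through $x$ is $G\times^SE$. Choose this point of $Y$ so that, for each of the countably many $\eta$, the fibre of $H^0(U,\mathcal V_\eta)^G$ has dimension equal to the generic rank. Taking invariants is exact, so that fibre is $H^0(E,\mathcal V_\eta|_E)^S$.

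Finally, the evaluation map $H^0(E,\mathcal V_\eta|_E)\to\mathcal V_{\eta,x}$ has an equivariant splitting. This gives a bundle map $E\times\mathcal V_{\eta,x}\to\mathcal V_\eta|_E$ that is invertible at $0$. Its degeneracy locus is closed and $S$-stable, and every orbit closure in $E$ contains $0$. So the map is an isomorphism, and $r=r(\eta)$. ∎

Write $x=(g_1Q_1,g_2Q_2,g_3Q_3)$. Let $\phi_i:S\to L_i$ send $g$ to the Levi component of $g_i^{-1}gg_i$. Then $\mathcal V_{\eta,x}$ has character $\prod_i\chi^{L_i}_{\eta^i}\circ\phi_i$, and $T_x^*X$ has character
$$\sum_{i=1}^3\Big(\sum_{\alpha\in R_+\setminus R_{L_i}}e^{-\alpha}\Big)\circ\phi_i .\tag{2.2}$$

## 3. Macdonald polynomials

### 3.1. Definition and monomial coefficients

For $0\le q,t<1$ put
$$\xi(z)=\frac{(tz;q)_\infty}{(qz;q)_\infty},\qquad\kappa=\xi(1)>0,\qquad\Delta_G=\prod_{\alpha\in R}\xi(e^\alpha)^{-1}.$$
The functions $\xi^{\pm1}$ are holomorphic on a disc of radius greater than $1$. So $\Delta_G$ is a positive analytic class function on $G_c$. By the Weyl integration formula,
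$$\langle f,g\rangle=\int_{G_c}f\,\bar g\,\Delta_G$$
is Macdonald's scalar product, with weight $\prod_{\alpha\in R}(e^\alpha;q)_\infty/(te^\alpha;q)_\infty$.

The *Macdonald polynomial* $P_\lambda$ is the element of $\chi_\lambda+\operatorname{span}\{\chi_\eta\mid\eta<\lambda\}$ orthogonal to all $\chi_\eta$ with $\eta<\lambda$. It depends continuously on $(q,t)\in[0,1)^2$. The $P_\lambda$ are pairwise orthogonal [M2], and $\overline{P_\nu}=P_{\nu^*}$ on $G_c$. Hence
$$f_{\lambda\mu}^\nu=\frac{F(\lambda,\mu,\nu^*)}{\langle P_\nu,P_\nu\rangle},\qquad\text{where}\quad F(\sigma)=\int_{G_c}P_{\sigma^1}P_{\sigma^2}P_{\sigma^3}\,\Delta_G .\tag{3.1}$$

From now on the parameters lie in a compact set $\Omega\subset[0,1)^2$, and constants depend only on $G$ and $\Omega$. Choose $0<m_0\le m_1$ with $m_0\le\Delta_G\le m_1$. Then
$$m_0\le\langle P_\nu,P_\nu\rangle\le\langle\chi_\nu,\chi_\nu\rangle\le m_1.\tag{3.2}$$

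**Lemma 3.1.** *Write $P_\lambda=\sum_\gamma K_{\lambda\gamma}(q,t)e^\gamma$. For $0\le q,t<1$, the coefficient $K_{\lambda\gamma}$ is positive if $\gamma$ is a weight of $V_\lambda$, and is zero otherwise.*

*Proof.* The vanishing holds because the weights of $V_\eta$, for $\eta\le\lambda$, are weights of $V_\lambda$.

By the alcove walk formula [RY, Theorem 3.4], for $0<q,t<1$ the coefficient $K_{\lambda\gamma}$ is a finite sum of terms $q^at^bu(q,t)$ with $a\ge0$. Here $u$ is a product of factors $(1-t)/(1-q^it^j)$ with $i,j\ge1$, divided by the Poincaré polynomial of the stabilizer of $\lambda$. Each $u$ is continuous and positive on $[0,1)^2$. Since $K_{\lambda\gamma}$ stays bounded as $t\to0$, every exponent $b$ is nonnegative. If $\gamma$ is a weight of $V_\lambda$, then $K_{\lambda\gamma}(0,0)>0$, so some term has $a=b=0$. That term is positive on all of $[0,1)^2$. ∎

### 3.2. Expansion in Weyl characters

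Write
$$P_\lambda=\sum_\eta p_\lambda(\eta)\chi_\eta,\qquad\Delta_GP_\lambda=\sum_\eta p'_\lambda(\eta)\chi_\eta ,$$
and set the coefficients equal to zero for nondominant $\eta$. The Fourier coefficients in $\Delta_G=\sum_\gamma\widehat\Delta(\gamma)e^\gamma$ decay exponentially, uniformly on $\Omega$. Weyl's formulas give
$$\langle\chi_\eta,\chi_{\eta'}\rangle=\sum_{w\in W}\det(w)\,\widehat\Delta\big(\eta'+\rho-w(\eta+\rho)\big),\tag{3.3}$$
where $\rho$ is the half sum of the positive roots. For dominant $y,y'$ we have $|y'-wy|\ge|y'-y|$. Hence
$$|\langle\chi_\eta,\chi_{\eta'}\rangle|\le Ce^{-\delta_0|\eta-\eta'|}\quad\text{for some }\delta_0>0.\tag{3.4}$$

The next lemma uses the method of Combes and Thomas [CT].

**Lemma 3.2.** *There are $C,\delta>0$ such that $|p_\lambda(\eta)|+|p'_\lambda(\eta)|\le Ce^{-\delta|\lambda-\eta|}$ for all $\lambda\in P_+$ and all $\eta$.*

*Proof.* Let $\mathsf G$ be the Gram matrix of $\{\chi_\eta\mid\eta\le\lambda\}$. Its spectrum lies in $[m_0,m_1]$, and $\mathsf Gp_\lambda=\langle P_\lambda,P_\lambda\rangle e_\lambda$, where $e_\lambda$ is the basis vector indexed by $\lambda$.

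Let $D$ be the diagonal matrix with entries $e^{\delta|\eta-\lambda|}$. By (3.4), the entries of $D\mathsf GD^{-1}-\mathsf G$ are bounded by $Ce^{-\delta_0|\eta-\eta'|}(e^{\delta|\eta-\eta'|}-1)$. The Schur test shows that this matrix has norm at most $m_0/2$ once $\delta$ is small, independently of $\lambda$. Since $(D\mathsf GD^{-1})Dp_\lambda=\langle P_\lambda,P_\lambda\rangle e_\lambda$, we obtain $\|Dp_\lambda\|\le2m_1/m_0$.

This bounds $p_\lambda$. The bound for $p'_\lambda(\eta')=\sum_\eta p_\lambda(\eta)\langle\chi_\eta,\chi_{\eta'}\rangle$ follows from (3.4), after decreasing $\delta$. ∎

For $L=T$, the following limit is due to Ruijsenaars [Ru] and van Diejen [vD]. Van Peski [VP] has a version for Levi subgroups in type A.

**Proposition 3.3.** *Let $L$ be a standard Levi subgroup and $\lambda\in P_+$. Let $\tau_n$ be characters of $L$ with $\langle\tau_n,\alpha^\vee\rangle\to\infty$ for all simple roots $\alpha\notin R_L$, and let $(q_n,t_n)\to(q,t)$ in $\Omega$. At the parameters $(q,t)$, put*
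$$\Psi=P^L_\lambda\prod_{\alpha\in R_+\setminus R_L}\xi(e^{-\alpha}).$$
*Then, for each $L$-dominant $\eta$, the numbers $p_{\lambda+\tau_n}(\eta+\tau_n)$ and $p'_{\lambda+\tau_n}(\eta+\tau_n)$, taken at $(q_n,t_n)$, converge to the coefficients of $\chi^L_\eta$ in $\Psi$ and in $\Delta_G\Psi$ respectively. Also*
$$\langle P_{\lambda+\tau_n},P_{\lambda+\tau_n}\rangle\to\langle P^L_\lambda,P^L_\lambda\rangle_L .$$

*Proof.* For $w\notin W_L$ we have $|\tau_n-w\tau_n|\to\infty$. So (3.3) gives
$$\langle\chi_{\eta+\tau_n},\chi_{\eta'+\tau_n}\rangle\longrightarrow\int_{L_c}\chi^L_\eta\,\overline{\chi^L_{\eta'}}\,\Delta_G .\tag{3.5}$$
By Lemma 3.2, every subsequence has a further subsequence along which all the $p_{\lambda+\tau_n}(\eta+\tau_n)$ converge. The limits decay exponentially, and are the coefficients of a class function $\Psi'$ on $L_c$. By (3.5) and dominated convergence, $\Psi'$ has two properties:

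1. $\Psi'-\chi^L_\lambda$ lies in the closed span of the $\chi^L_\eta$ with $\eta<\lambda$, where the order is that of $G$;
2. $\Psi'$ is orthogonal to these $\chi_\eta^L$ in $L^2(L_c,\Delta_G)$.

These properties determine $\Psi'$, because $\Delta_G$ is positive. The function $\Psi$ has the first one. For the second, observe that
$$\Delta_G\Psi=\Delta_LP^L_\lambda\prod_{\alpha\in R_+\setminus R_L}\xi(e^{\alpha})^{-1}.$$
Grade by a central cocharacter of $L$ that is positive on $R_+\setminus R_L$. The component of lowest degree in $\Delta_G\Psi$ is $\Delta_LP_\lambda^L$. For $\eta\le\lambda$, the degree of $\chi_\eta^L$ is strictly lower than this, unless $\eta\le\lambda$ in the order of $L$. In that case the integral of $\Delta_G\Psi\,\overline{\chi^L_\eta}$ is $\langle P_\lambda^L,\chi^L_\eta\rangle_L$, which vanishes for $\eta\neq\lambda$. Hence $\Psi'=\Psi$.

The limit of $p'$ now follows from (3.5). The limit of the norm is the case $\eta=\lambda$. ∎

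## 4. Multiplication formulas

### 4.1. Limit formulas

Throughout this subsection, $\sigma_n=\sigma_0+\tau_n$ with $\sigma_0\in\Sigma$ and $\tau_n$ deep in $\mathcal F$. We evaluate $F(\sigma_n)$ at parameters $(q_n,t_n)\to(q,t)$ in $\Omega$, and we keep the notation of Section 2.3. For an $S$-module $V$, let $\xi[V]$ be the class function on $S_c$ that sends $g$ to the product of $\xi(z)$ over the eigenvalues $z$ of $g$ on $V$.

**Theorem 4.1.** *We have*
$$\lim_{n\to\infty}\frac{F(\sigma_n)}{c(\tau_n)}=\kappa^{d+\operatorname{rk}G}\lim_{u\to1^-}\int_{S_c}\frac{\xi[E^*](g)}{\xi[\mathfrak s](g)\,\det_{E^*}(1-ug)}\prod_{i=1}^3P^{L_i}_{\sigma_0^i}(\phi_i(g))\,dg .$$

*Proof.* Expand $\Delta_GP_{\sigma_n^1}$, $P_{\sigma_n^2}$ and $P_{\sigma_n^3}$ in Weyl characters. This gives
$$F(\sigma_n)=\sum_{\eta\text{ admissible}}B_n(\eta)\,c(\eta+\tau_n),\tag{4.1}$$
where
$$B_n(\eta)=p'_{\sigma_n^1}(\eta^1+\tau_n^1)\,p_{\sigma_n^2}(\eta^2+\tau_n^2)\,p_{\sigma_n^3}(\eta^3+\tau_n^3).$$
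Lemma 3.2 gives $|B_n(\eta)|\le Ce^{-\delta|\eta-\sigma_0|}$, and Lemma 2.1 gives $c(\eta+\tau_n)\le C(1+|\eta|)^sc(\tau_n)$. So dominated convergence applies, and Propositions 2.4 and 3.3 yield
$$\lim_{n\to\infty}\frac{F(\sigma_n)}{c(\tau_n)}=\sum_\eta B(\eta)\,r(\eta).\tag{4.2}$$
Here the sum converges absolutely, and the $B(\eta)$ are the character coefficients of the class function $\Phi=(\Delta_G\Psi_1)\otimes\Psi_2\otimes\Psi_3$ on $(L_1\times L_2\times L_3)_c$, where $\Psi_i$ is the function of Proposition 3.3 for $L_i$ and $\sigma_0^i$.

The number $r(\eta)$ is the increasing limit, as $u\to1^-$, of
$$\sum_k u^k\dim(\mathcal V_{\eta,x}\otimes\operatorname{Sym}^kE^*)^S=\int_{S_c}\frac{\prod_i\chi^{L_i}_{\eta^i}(\phi_i(g))}{\det_{E^*}(1-ug)}\,dg .$$
So (4.2) is the limit of $\int_{S_c}\Phi(\phi_1(g),\phi_2(g),\phi_3(g))\det_{E^*}(1-ug)^{-1}dg$.

It remains to evaluate $\Phi$ on $S_c$. The elements $g$ and $\phi_1(g)$ have the same eigenvalues on $\mathfrak g$, so $\Delta_G\circ\phi_1=\kappa^{\operatorname{rk}G}/\xi[\mathfrak g]$. By (2.2), the infinite products in $\Psi_1,\Psi_2,\Psi_3$ together give $\xi[T_x^*X]$. The $S$-modules $\mathfrak g$ and $\mathfrak s$ are self-dual, so (2.1) gives
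$$\xi[T^*_xX]=\kappa^d\,\xi[E^*]\,\xi[\mathfrak g]/\xi[\mathfrak s].$$
The two factors $\xi[\mathfrak g]$ cancel, and the formula follows. ∎

When one of the three weights moves away from all the walls, the integral becomes a sum without signs.

**Theorem 4.2.** *Suppose that $L_1=T$. Then $S$ is diagonalizable, and the $g_i$ can be chosen so that $\phi_i(S)\subset T$. If $\epsilon_1,\dots,\epsilon_e$ are the weights of $S$ on $E^*$, then*
$$\lim_{n\to\infty}\frac{F(\sigma_n)}{c(\sigma_n)}=\frac{\kappa^{d+\operatorname{rk}G-\dim S}}{r(\sigma_0)}\sum\ \prod_{i=1}^3K^{L_i}_{\sigma^i_0\gamma^i}(q,t)\prod_{j=1}^e\frac{(t;q)_{k_j}}{(q;q)_{k_j}} .$$
*The sum is over the weights $\gamma^i$ of $V^{L_i}_{\sigma_0^i}$ and the integers $k_j\ge0$ such that*
$$\sum_i\gamma^i\circ\phi_i+\sum_jk_j\epsilon_j=0 .$$
*It is finite and nonempty, and each of its terms is positive.*

*Proof.* The reductive group $S$ lies in the Borel subgroup $g_1Q_1g_1^{-1}$ and meets its unipotent radical trivially. So $S$ is diagonalizable. For each $i$, the group $g_1Q_1g_1^{-1}\cap g_iQ_ig_i^{-1}$ is connected and solvable, and contains a maximal torus of $G$. Hence $S$ lies in a maximal torus of $g_iQ_ig_i^{-1}$. Changing $g_i$ within its coset gives $\phi_i(S)\subset T$.

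Now $\xi[\mathfrak s]=\kappa^{\dim S}$, and the integral in Theorem 4.1 extracts the coefficient of the trivial character of $S$. Only finitely many $(k_j)$ contribute, because $\mathbb C[E]^S=\mathbb C$ makes every isotypic component of $\mathbb C[E]$ finite dimensional. As $u\to1$, the coefficient of $z^k$ in $\xi(z)/(1-uz)$ tends to that in
$$\frac{\xi(z)}{1-z}=\frac{(tz;q)_\infty}{(z;q)_\infty}=\sum_{k\ge0}\frac{(t;q)_k}{(q;q)_k}z^k .$$
Since $c(\sigma_n)/c(\tau_n)\to r(\sigma_0)$, this proves the formula. The terms are positive by Lemma 3.1. At $q=t$ the sum equals $r(\sigma_0)\ge1$, so it is nonempty. ∎

### 4.2. Positivity

**Theorem 4.3.** *There is a constant $C=C(G,\Omega)$ such that*
$$C^{-1}c_{\lambda\mu}^\nu\le f_{\lambda\mu}^\nu(q,t)\le C\,c_{\lambda\mu}^\nu$$
*whenever $(q,t)\in\Omega$, $c^\nu_{\lambda\mu}\neq0$, and at least one of $\lambda,\mu,\nu$ is $C$-regular.*

*Proof.* By (3.1) and (3.2), it suffices to compare $F(\sigma)$ with $c(\sigma)$ for $\sigma\in\Sigma$. Both are symmetric in the three weights. Expanding as in (4.1) and applying Lemmas 2.1 and 3.2 gives $|F(\sigma)|\le Cc(\sigma)$ for every $\sigma\in\Sigma$.

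Suppose that the lower bound fails for every $C$. Then there are $(q_n,t_n)\in\Omega$ and $\sigma_n\in\Sigma$ such that $\sigma_n^1$ is $n$-regular and $F(\sigma_n)<c(\sigma_n)/n$. By Lemma 2.3(a), we may assume that the parameters converge and that $\sigma_n=\sigma_0+\tau_n$, with $\tau_n$ deep in a face. The regularity of $\sigma^1_n$ forces $L_1=T$. By Theorem 4.2, $F(\sigma_n)/c(\sigma_n)$ has a positive limit, which is a contradiction. ∎

Far from the boundary of the cone, the ratio has a single limit.

**Corollary 4.4.** *Let $(\lambda,\mu,\nu^*)\in\Sigma$, and let its distance to the relative boundary of the tensor cone tend to infinity. Then*
$$\frac{f^\nu_{\lambda\mu}(q,t)}{c^\nu_{\lambda\mu}}\longrightarrow\left(\frac{(t;q)_\infty}{(q;q)_\infty}\right)^{|R_+|}.$$

*Proof.* In any subsequence given by Lemma 2.3(a), the face is the whole cone. So $L_i=T$ for all $i$, and $\sigma_0\in\Gamma$. If $\lambda$ and $\mu$ are $1$-regular and $\alpha$ is simple, then both $V_{\lambda+\mu}$ and $V_{\lambda+\mu-\alpha}$ occur in $V_\lambda\otimes V_\mu$. By symmetry, it follows that $Q^3\subset\Gamma$.

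The coefficients $B(\eta)$ are supported on $\sigma_0+Q^3$, where $r(\eta)=1$ by Lemma 2.3(b). So (4.2) equals $\Phi(1)=\kappa^{3|R_+|-|R|}=\kappa^{|R_+|}$. Finally, $\langle P_\nu,P_\nu\rangle\to1$ by Proposition 3.3. ∎

### 4.3. Type A

Let $G=GL_N$. The point $x$ is a triple of partial flags in $\mathbb C^N$, and $S$ is the unit group of the algebra of endomorphisms that preserve them. Since $S$ is reductive, this algebra is semisimple. Hence $S=\prod_aGL(M_a)$, and every subquotient of each flag is a direct sum of copies of the $M_a$. In particular, $\dim M_a$ is at most the size of the largest block of $L_i$, for each $i$.

The module $T_xX$ is a sum of modules $\operatorname{Hom}(M_a,M_b)$. Its summand $E$ has no nonconstant invariants, so it has no trivial or adjoint constituent. Thus $E$ is a sum of modules $\operatorname{Hom}(M_a,M_b)$ with $a\ne b$, which we regard as the arrows $a\to b$ of a quiver. There is no oriented cycle, since the trace along it would be an invariant.

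Some central one-parameter subgroup of $S$ therefore has only positive weights on $E^*$. In the resulting grading, only finitely many degrees contribute to the integral in Theorem 4.1, so we may put $u=1$. The Cauchy identity [M1, VI (4.13)] then gives
$$\lim_{n\to\infty}\frac{F(\sigma_n)}{c(\tau_n)}=\kappa^{d+N-\operatorname{rk}S}\int_{S_c}\Delta_S\ \prod_{i=1}^3P^{L_i}_{\sigma_0^i}\circ\phi_i\ \prod_{a\to b}\Big(\sum_\beta b_\beta P_\beta(M_a)P_\beta(M_b^*)\Big).\tag{4.3}$$
Here $\beta$ runs over partitions, $b_\beta>0$ is Macdonald's normalizing constant, and $P_\beta(M)$ denotes $P_\beta$ evaluated at the eigenvalues on $M$.

**Theorem 4.5.** *Let $G=GL_N$, $0\le q,t<1$ and $c^\nu_{\lambda\mu}\ne0$. Then $f^{n\nu}_{n\lambda,n\mu}(q,t)/c^{n\nu}_{n\lambda,n\mu}$ converges to a positive number as $n\to\infty$.*

*Proof.* Take $\sigma_0=0$ and $\tau_n=n(\lambda,\mu,\nu^*)$. This sequence is deep in the face that contains $\tau_1$ in its relative interior. By the grading, only the term in which every $\beta$ is empty contributes to (4.3). By (3.1) and Proposition 3.3, the limit is
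$$\kappa^{d+N-\operatorname{rk}S}\int_{S_c}\Delta_S\Big/\int_{(L_3)_c}\Delta_{L_3}>0 .\qquad∎$$

Consider the following statement about a pair $(q,t)$.

$(\mathrm H_m)$ For $GL_m$, the number $f^\nu_{\lambda\mu}(q,t)$ is positive if $c^\nu_{\lambda\mu}\neq0$, and is zero otherwise.

It implies $(\mathrm H_{m'})$ for $m'\le m$, because the structure constants of partitions do not depend on the number of variables.

**Theorem 4.6.** *Let $G=GL_N$, and suppose that $(\mathrm H_m)$ holds at $(q_0,t_0)\in[0,1)^2$. There are a neighbourhood of $(q_0,t_0)$ and a constant $C$ such that $f^\nu_{\lambda\mu}\ge C^{-1}c^\nu_{\lambda\mu}$ on this neighbourhood, whenever $c^\nu_{\lambda\mu}\ne0$ and*

1. *some $\eta\in\{\lambda,\mu,\nu\}$ satisfies $\eta_j-\eta_{j+m}\ge C$ for all $j\le N-m$;*
2. *every $\eta\in\{\lambda,\mu,\nu\}$ satisfies $\eta_j-\eta_{j+m+1}\ge C$ for all $j\le N-m-1$.*

*For $m=N-1$ these conditions exclude only finitely many triples up to determinant twists. For $m=N$ they are vacuous.*

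*Proof.* As in the proof of Theorem 4.3, a failure would give a sequence $\sigma_0+\tau_n$, with parameters tending to $(q_0,t_0)$, for which (4.3) is not positive. By the two conditions, $\dim M_a\le m$ for all $a$, and all blocks of the $L_i$ have size at most $m+1$. We show that (4.3) is positive in this situation.

Say that a combination of Macdonald polynomials of $S$ *models* an $S$-module $V$ if the coefficient of $P^S_\eta$ is positive when $V^S_\eta$ occurs in $V$, and is zero otherwise. By $(\mathrm H_m)$, a product of models is a model of the tensor product. By the classical Cauchy formula, the factor attached to an arrow $a\to b$ models $\operatorname{Sym}(M_a\otimes M_b^*)$, degree by degree.

Next, consider the Macdonald polynomial of one block of $L_i$. After removing a power of the determinant, it is $P_\theta$ for a partition $\theta$ with at most $m$ rows. By [M1, VI.7],
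$$P_\theta(y,z)=\sum_{\beta,\beta'\subset\theta}\frac{b_\beta b_{\beta'}}{b_\theta}\,f^\theta_{\beta\beta'}\,P_\beta(y)P_{\beta'}(z).$$
All the partitions here have at most $m$ rows, so $(\mathrm H_m)$ applies. Iterate this formula over the copies of the $M_a$ in the block, and multiply the factors that belong to the same $M_a$. It follows that $P^{L_i}_{\sigma^i_0}\circ\phi_i$ models the pullback of $V^{L_i}_{\sigma_0^i}$.

So the integrand of (4.3) is $\Delta_S$ times a model of $\mathcal V_{\sigma_0,x}\otimes\mathbb C[E]$. By orthogonality, the integral is a positive multiple of the coefficient of $P_0^S$. This coefficient is positive because $r(\sigma_0)\ge1$. ∎

**Corollary 4.7.**

(a) *For $GL_3$ and any $0\le q,t<1$, at most finitely many triples, up to determinant twists, have $c^\nu_{\lambda\mu}\ne0$ and $f^\nu_{\lambda\mu}\le0$.*

(b) *For each $N$, there is an open subset of $[0,1)^2$, containing the segments $q=t$, $q=0$ and $t=0$, on which $c^\nu_{\lambda\mu}\neq0$ implies $f^\nu_{\lambda\mu}>0$ for all triples of $GL_N$.*

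*Proof.* The Pieri rule [M1, VI (6.24)] gives $(\mathrm H_2)$ for all parameters, which proves (a).

For (b), we check $(\mathrm H_N)$ on the three segments. It is clear for $q=t$. For $q=0$, the vanishing is the theorem on Hall polynomials [M1, II (4.3), III.3]. Positivity follows from [R, Theorem 4.9], which writes $f^\nu_{\lambda\mu}(0,t)$ as a sum of terms $t^a(1-t)^b$ whose value at $t=0$ is $c^\nu_{\lambda\mu}$. The case $t=0$ follows by conjugating the partitions [M1, VI (7.3)]. ∎

## 5. Examples

### 5.1. Type $\mathfrak{sl}_2$

Identify weights with integers, and write $(z)_k=(z;q)_k$. The triples with $c^\nu_{\lambda\mu}\ne0$ are $\lambda=i+j$, $\mu=j+k$, $\nu=i+k$ with $i,j,k\ge0$. Rogers' linearization formula reads
$$f^\nu_{\lambda\mu}=\frac{(q)_{i+j}(q)_{j+k}}{(t)_{i+j}(t)_{j+k}}\cdot\frac{(t)_i(t)_j(t)_k}{(q)_i(q)_j(q)_k}\cdot\frac{(t^2)_{i+j+k}\,(qt)_{i+k}}{(qt)_{i+j+k}\,(t^2)_{i+k}} .$$
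If $i,j,k\to\infty$, this tends to $\kappa$, as in Corollary 4.4. If $j$ is fixed and $i,k\to\infty$, it tends to $(t)_j/(q)_j$. This is Theorem 4.2 for a facet, where $S=T$, $d=0$ and $E$ is a line.

### 5.2. Two faces in arbitrary type

**Example 5.1.** Take $\mathcal F=\{(\lambda,0,\lambda^*)\}$. Then $L_1=L_3=T$ and $L_2=G$. The variety $U$ consists of the pairs of opposite flags, so $S=T$, $E=0$ and $d=0$. As $\lambda$ moves away from all the walls, with $\mu$ and $\gamma$ fixed, Theorem 4.2 gives the known limit
$$f^{\lambda+\gamma}_{\lambda\mu}\longrightarrow K_{\mu\gamma}(q,t).$$

**Example 5.2.** Take $\mathcal F=\{(\lambda,\mu,(\lambda+\mu)^*)\}$. Now $U$ consists of the triples of flags in which the first two are opposite to the third. So $S=T$, $d=0$, and the weights of $E^*$ are the negative roots. As $\lambda$ and $\mu$ move away from all the walls, at any relative rate,
$$f^{\lambda+\mu-\beta}_{\lambda\mu}\longrightarrow\sum_{\sum k_\alpha\alpha=\beta}\ \prod_{\alpha\in R_+}\frac{(t;q)_{k_\alpha}}{(q;q)_{k_\alpha}} .$$
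This is a deformation of Kostant's partition function. For $\mathfrak{sl}_3$ and $\beta=\alpha_1+\alpha_2$, the classical multiplicity $2$ becomes
$$\frac{1-t}{1-q}+\left(\frac{1-t}{1-q}\right)^2 .$$
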